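\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Rationality of intersections of three quadrics]{Rationality of intersections of three quadrics over finite fields and function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sP}{\mathbf P}
\newcommand{\sU}{\mathbf U}
\newcommand{\ra}{\rightarrow}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
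\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}

\begin{document}

\begin{abstract}
We prove that every smooth complete intersection of three quadrics of dimension at least five over a finite field is rational. Over the function field of any complex curve, we construct examples of dimensions five, six, and seven that are not stably rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset \bP^n$ be a smooth complete intersection of three quadrics over a field $k$. We ask how large $n$ must be to guarantee that $X$ is rational over $k$. Three results frame the question:
\begin{itemize}
\item over $\bC$, rationality fails for $4\le n\le 6$ \cite{Bea77}, and for very general $X$ when $n=7$ \cite{HPT17};
\item over an algebraically closed field, $X$ is rational as soon as $n\ge 8$, since it then contains a plane \cite{Tju75};
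\item over a finite field or the function field of a complex curve, Hassett and Tschinkel proved rationality for $n\ge 12$ \cite[Th.~1]{HT19}.
\end{itemize}
The last bound is the one at which the variety of planes becomes Fano, and so acquires a rational point. Below it, planes over $k$ cannot be expected. For instance, a general $X\subset\bP^8$ has $1024$ planes, and their monodromy group contains the alternating group \cite{HK22}.

We show that the two classes of fields behave differently in the remaining range:
\begin{itemize}
\item over every finite field, $X$ is rational for all $n\ge 8$ (Theorem~\ref{theo:finite});
\item over the function field of every complex curve, and for each of $n=8,9,10$, some $X$ is not stably rational (Theorem~\ref{theo:function}).
\end{itemize}
The first statement covers the whole range in which rationality is known over $\bar k$, with no restriction on the characteristic or the size of $k$. The second shows that over function fields the bound $12$ can be lowered by at most one. We do not decide the case $n=11$ over function fields, nor the case $n=7$ over finite fields.

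The proof over finite fields has two parts. The first is a rationality construction, valid over any field, that requires neither a plane nor a line on $X$. It needs only a rational point on $X$ and a plane on the {\em generic quadric} of the net. The construction combines the Amer--Brumer theorem with the hyperbolic reduction of pencils of quadrics, as developed in \cite{CTSSD,ABB14,JS24}. The second part produces the plane on the generic quadric, by bounding the index of its even Clifford algebra. Here we follow Lieblich's strategy for unramified Brauer classes on surfaces over finite fields \cite{Lie08}: find a geometrically irreducible family of sheaves, then apply the Lang--Weil estimates. Our Brauer class is ramified along a possibly singular curve, and we obtain the family differently, from the planes of $X_{\bar k}$ and purity of the branch locus.

The examples over function fields come from the specialization method, in the form given by Schreieder \cite{Sch19a,Sch19b}, applied to an extension of the reference net of \cite{HPT17}. Related applications of this method include two quadrics over $\bC(t)$ \cite{HT21} and four quadrics over $\bC$ \cite{Ott26}.

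Section~\ref{sect:finite} reduces Theorem~\ref{theo:finite} to its two parts, and Section~\ref{sect:nets} collects facts about quadratic forms. The rationality construction is in Section~\ref{sect:construct}. Sections~\ref{sect:clifford} and \ref{sect:witt} analyze the generic quadric over finite fields. Section~\ref{sect:function} treats function fields.

\section{Rationality over finite fields}
\label{sect:finite}

\begin{theo}\label{theo:finite}
Let $k$ be a finite field and $n\ge 8$. Every smooth complete intersection of three quadrics $X\subset\bP^n$ over $k$ is rational over $k$.
\end{theo}

Write
$$X=\{Q=0\}\subset \bP(V),\qquad Q=(Q_0,Q_1,Q_2):V\ra k^3.$$
For any quadratic map $\phi$, we denote its polar form by
$$\phi(u,v)=\phi(u+v)-\phi(u)-\phi(v).$$
A linear form $\lambda$ on $k^3$ gives a member $q_\lambda=\lambda\circ Q$ of the net; let $S\simeq\bP^2$ be the plane of these members. Smoothness of $X$ means that, over every extension of $k$,
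\begin{equation}\label{eqn:smooth}
q_\lambda(v,\cdot)\neq 0\quad\text{whenever}\quad \lambda\ne0,\ v\ne 0,\ Q(v)=0.
\end{equation}
The {\em generic form} is
$$q=\lambda_0Q_0+\lambda_1Q_1+Q_2\quad\text{over}\quad K=k(S)=k(\lambda_0,\lambda_1).$$
The {\em Witt index} $i(\phi)$ of a quadratic form is the largest $m$ such that $\phi$ has an orthogonal summand $m\bH$, where $\bH$ is the hyperbolic plane.

\begin{theo}\label{theo:criterion}
Let $k$ be any field and $n\ge 8$. If $X(k)\ne\emptyset$ and $i(q)\ge 3$ then $X$ is rational over $k$.
\end{theo}

\begin{theo}\label{theo:witt}
If $k$ is finite and $n\ge 8$ then $i(q)\ge 3$.
\end{theo}

Together these imply Theorem~\ref{theo:finite}, because $X(k)\neq\emptyset$ by the Chevalley--Warning theorem.

\section{Nets of quadrics}
\label{sect:nets}

\subsection{Hyperbolic reduction}
We allow characteristic two throughout; our reference is \cite{EKM}. The {\em rank} of a quadratic form $\phi$ over a field $F$ is the codimension of its vertex
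$$\{v:\phi(v)=0,\ \phi(v,\cdot)=0\},$$
computed over $\bar F$. Restriction to a hyperplane lowers the rank by at most two. The polar form has the same rank, rounded down to an even number in characteristic two. We call $\phi$ {\em nonsingular} if its polar form is nondegenerate.

When $\phi$ has rank at least three, the quadric $\phi=0$ is geometrically integral and lies in no hyperplane; we write $F(\phi)$ for its function field. A {\em smooth zero} is a vector $w$ with $\phi(w)=0$ and $\phi(w,\cdot)\ne0$. The {\em reduction} $\phi_w$ is the form induced on $w^\perp/Fw$.

\begin{lemm}\label{lemm:reduction}
Let $\phi$ have rank at least three over an infinite field $F$.
\begin{enumerate}
\item If $\phi$ has a smooth zero $w$ then $F(\phi)$ is rational over $F$, and the zeros of $\phi$ do not lie in a finite union of proper subspaces. The isometry class of $\phi_w$ is independent of $w$, and $i(\phi_w)=i(\phi)-1$.
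\item If $\phi$ has a smooth zero over an extension of odd degree then it has one over $F$.
\end{enumerate}
\end{lemm}

\begin{proof}
Projection from $w$ gives rationality, hence density of rational points. Given smooth zeros $w,w'$, choose a zero $w''$ orthogonal to neither. Both $\phi_w$ and $\phi_{w''}$ are isometric to the complement of the hyperbolic plane $\left<w,w''\right>$, and similarly for $w'$. This proves (1).

For (2), divide by the subspace of $F$-vectors in the vertex. Then every nontrivial zero over $F$ is smooth. By Springer's theorem \cite[Cor.~18.5]{EKM}, an anisotropic form stays anisotropic in extensions of odd degree.
\end{proof}

\subsection{Degenerate members}
For $n=8$, let $\delta(\lambda)$ be the half-discriminant of $q_\lambda$. It is a form of degree nine, vanishing exactly where the rank drops. In characteristic two, it is the value of $q_\lambda$ on the vector of principal $8\times 8$ Pfaffians of the polar form. In all characteristics it therefore vanishes to order at least two where the polar form has rank at most seven.

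\begin{lemm}\label{lemm:rank}
Let $X$ be smooth and $n\ge 8$.
\begin{enumerate}
\item Every $q_\lambda$ with $\lambda\ne0$ has rank at least $n-1$.
\item If $n=8$ then $\delta$ is nonzero and squarefree.
\item The generic form $q$ has rank at least nine.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume $k=\bar k$. A vertex of dimension three would contain a common zero of two further generators of the net, against \eqref{eqn:smooth}. This gives (1). Statement (3) follows from (2) on taking a smooth linear section.

For (2), let $R_\lambda$ be the radical of the polar form of $q_\lambda$. By \eqref{eqn:smooth}, $\bP(R_\lambda)$ misses $X$, so $\dim R_\lambda\le3$. We claim that $\dim R_\lambda\le 1$ outside a finite subset of $S$. Suppose this fails along an integral curve $\Gamma$.

In characteristic different from two, $\dim R_\lambda=2$ on $\Gamma$ by (1). Take a smooth point of $\Gamma$, with tangent vector $\dot\lambda$. Differentiating $q_\lambda(v)=0$, for local sections $v$ of the bundle of radicals, shows that $q_{\dot\lambda}$ vanishes on $R_\lambda$. So does $q_\lambda$, whence $\bP(R_\lambda)$ meets $X$, a contradiction.

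In characteristic two, $\dim R_\lambda=3$ on $\Gamma$. The planes $\bP(R_\lambda)$ sweep out an irreducible closed set disjoint from $X$, hence of dimension at most two. Thus they all equal one plane $\bP(R)$. On the pencil spanned by two points of $\Gamma$, the polar forms descend to alternating forms on $V/R$. At a root of their Pfaffian we get $\dim R_\lambda\ge 5$, again a contradiction.

Near a point with $\dim R_\lambda\le 1$, split off a nonsingular summand of rank eight, with complement spanned by $v$. Then $\delta$ is a unit times $q_\lambda(v)$. Where this function vanishes, its differential is $\dot\lambda\mapsto q_{\dot\lambda}(v)$, which is nonzero by \eqref{eqn:smooth}. So $\delta=0$ is a smooth curve away from finitely many points.
\end{proof}

\section{A rationality construction}
\label{sect:construct}

Here we prove Theorem~\ref{theo:criterion}. The field $k$ is arbitrary and $n\ge 8$.

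\subsection{When there is a line}
The following is classical \cite[Ex.~1.4.4]{Bea77}. We verify it for every line and in every characteristic.

\begin{prop}\label{prop:line}
Let $\bP(U)\subset X$ be a line over $k$, and let $\phi$ be the form induced by $q$ on $U^\perp/U$, over $K$. Then $k(X)\simeq K(\phi)$.
\end{prop}

\begin{proof}
Let $x,x'$ be a basis of $U$, so that
$$Q(v+ax+a'x')=Q(v)+aQ(x,v)+a'Q(x',v).$$
Let $\Omega\subset\bP(V/U)$ be the open set where $Q(x,v)$ and $Q(x',v)$ are independent. The part of $X$ projecting to $\Omega$ is isomorphic to
$$\{(\lambda,v)\in S\times\Omega:\ q_\lambda(x,v)=q_\lambda(x',v)=q_\lambda(v)=0\}.$$
Its generic fiber over $S$ is the open subset of the quadric $\phi=0$ where the map $Q(\cdot,v):U\ra\ker\lambda$ is invertible. We must show this subset is nonempty. The determinant of the map is a quadratic form of rank at most four, while $\phi$ has rank at least five. So it suffices that the determinant not vanish identically on $U^\perp$.

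A linear space of singular $2\times 2$ matrices has a common kernel vector or a common image line. A common kernel vector $u$ would give $Q(u,U^\perp)=0$. This is impossible, as $Q(u,\cdot)$ has rank three and $U^\perp$ has codimension two. A common image line gives $\lambda'$, independent of $\lambda$, with $q_{\lambda'}(U,U^\perp)=0$. Then $q_{\lambda'}(u,\cdot)=q_\lambda(Tu,\cdot)$ for an endomorphism $T$ of $U$, and an eigenvector of $T$ contradicts \eqref{eqn:smooth}.
\end{proof}

By \eqref{eqn:smooth}, $\phi$ is obtained from $q$ by two reductions. If $i(q)\ge3$ then $\phi$ has a smooth zero and $K(\phi)$ is rational, by Lemma~\ref{lemm:reduction}. For the rest of the proof we may thus assume that $X$ contains no line over $k$.

\subsection{Tangent projection}
Fix $x\in V$ representing a point of $X(k)$. The map
$$l=Q(x,\cdot):V/kx\ra k^3$$
is surjective, and $Q$ descends to its kernel $\Theta$, of dimension $n-3$. By Lemma~\ref{lemm:rank}, no member of the net vanishes on $\Theta$, and
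$$\theta=q|_{\Theta}$$
has rank at least three. The field $K(\theta)$ is rational over $k$, as one may solve the equation $\theta=0$ for $\lambda_0$. We shall prove that
$$k(X)\simeq K(\theta).$$

Let $K'=k(\mu_0,\mu_1)$ be the function field of the plane dual to $S$, with generic point $\mu=(\mu_0,\mu_1,1)$. Over $K'$, put
$$L=\{\lambda:\lambda(\mu)=0\},\qquad E=l^{-1}(K'\mu).$$
The forms $q_\lambda$, $\lambda\in L$, descend to $E$; let $Y\subset\bP(E)\simeq\bP^{n-3}$ be their base locus. The formula
$$Q(v+ax)=Q(v)+a\,l(v)$$
identifies $Y\setminus\bP(\Theta)$ with the generic fiber of $l:X\setminus\{l=0\}\ra\bP^2$. The pencil $L$ restricts injectively to $\Theta$, with irreducible generic member. Hence $Y\cap\bP(\Theta)$ has dimension $n-6$ and contains no component of $Y$. It follows that $Y$ is irreducible and generically reduced, and that
\begin{equation}\label{eqn:XY}
k(X)\simeq K'(Y).
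\end{equation}

Let $F$ be the function field of the flag variety $\{\lambda(\mu)=0\}$. It is a rational function field in one variable over both $K$ and $K'$. The generic member of the pencil $L$ is a form $\sigma$ on $E_F$. We compute its reduction in two ways.

\subsection{A zero of $\sigma$ coming from $K$}
Let $\rho=q_x$, a form on $R=x^\perp/Kx$. It has rank at least seven, and $i(\rho)\ge2$. The subspace $\Theta\subset R$ has codimension two, $E_F$ is the generic hyperplane of $R$ containing $\Theta$, and $\sigma=\rho|_{E_F}$. In particular, $\sigma$ has rank at least five.

The polar form of $\rho$ has rank at least six, so $\Theta^\perp$ has codimension at least four in $R$. Choose a zero $w_1$ of $\rho$ outside $\Theta\cup\Theta^\perp$. The hyperplane $w_1^\perp$ differs from $\Theta+Kw_1$, since $w_1\notin\Theta^\perp$, and it is too large to lie in $\Theta^\perp+Kw_1$. As $i(\rho_{w_1})\ge1$, Lemma~\ref{lemm:reduction} gives a zero $w_2\in w_1^\perp$ outside these two subspaces. Thus $\rho$ vanishes on $\left<w_1,w_2\right>$,
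$$R=\Theta\oplus\left<w_1,w_2\right>,$$
and the linear forms $\rho(w_1,\cdot),\rho(w_2,\cdot)$ are independent on $\Theta$.

For a suitable generator $t$ of $F$ over $K$, we have
$$E_F=\Theta_F\oplus Fw,\qquad w=w_1+tw_2.$$
The vector $w$ is a smooth zero of $\sigma$, and $\sigma_w$ is the restriction of $\theta$ to $\Theta_F\cap w^\perp$. So the integral quadric $\sigma_w=0$ is the generic member of a pencil of hyperplane sections of $\theta=0$. This gives
\begin{equation}\label{eqn:theta}
F(\sigma_w)\simeq K(\theta).
\end{equation}

\subsection{A zero of $\sigma$ defined over $K'$}
The Amer--Brumer theorem \cite[Th.~17.14]{EKM} states that a pencil of quadratic forms has a common nontrivial zero if its generic member is isotropic. Therefore $Y$ has a $K'$-point. Represent it by $y\in V_{K'}$, so that
$$Q(y)=a\mu,\qquad Q(x,y)=c\mu,\qquad a,c\in K'.$$
Here $(a,c)\ne(0,0)$, since a line on $X$ over $K'$ would specialize to one over $k$.

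We claim that $q_\lambda(y,\cdot)$ is nonzero on $E$ for each nonzero $\lambda\in L$. Otherwise $q_\lambda(y,\cdot)=q_{\lambda'}(x,\cdot)$ on $V_{K'}$, for some $\lambda'\in L$. For $\partial=\partial/\partial\mu_j$ we have
$$Q(y,\partial y)=(\partial a)\mu+a\,\partial\mu,\qquad Q(x,\partial y)=(\partial c)\mu+c\,\partial\mu.$$
So $a\lambda-c\lambda'$ annihilates $\mu$ and both of its partial derivatives, whence $a\lambda=c\lambda'$. This forces $c\ne0$. But then $v=y-(a/c)x$ satisfies $Q(v)=0$ and $q_\lambda(v,\cdot)=0$, contradicting \eqref{eqn:smooth}.

Now project $Y$ from $y$, as in \cite[Th.~3.2]{CTSSD}. Let $\Omega'\subset\bP(E/K'y)$ be the set of $u$ such that $\lambda\mapsto q_\lambda(y,u)$ is nonzero on $L$. The part of $Y$ over $\Omega'$ is isomorphic to
$$\{(\lambda,u)\in\bP(L)\times\Omega':\ q_\lambda(y,u)=q_\lambda(u)=0\}.$$
By the claim, its generic fiber over $\bP(L)$ is the complement of a hyperplane section in the quadric $\sigma_y=0$. Hence $K'(Y)\simeq F(\sigma_y)$. Lemma~\ref{lemm:reduction} gives $\sigma_y\simeq\sigma_w$, and with \eqref{eqn:XY} and \eqref{eqn:theta} we obtain
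$$k(X)\simeq K'(Y)\simeq F(\sigma_y)\simeq F(\sigma_w)\simeq K(\theta).$$
This proves Theorem~\ref{theo:criterion}. \qed

\begin{coro}
Let $n\ge8$. If $X$ has a $k$-point and contains a plane over an extension of odd degree, then $X$ is rational over $k$.
\end{coro}

\begin{proof}
By \eqref{eqn:smooth}, the plane gives $i(q)\ge3$ over the extension. Three applications of Lemma~\ref{lemm:reduction} give $i(q)\ge3$ over $K$.
\end{proof}

\section{Clifford modules}
\label{sect:clifford}

In this section $k$ is finite and $n=8$. The even Clifford algebra $C_0(q)$ is central simple of degree $16$ over $K$.

\begin{prop}\label{prop:index}
The index of $C_0(q)$ is at most two.
\end{prop}

Equivalently, $C_0(q)$ has a module of dimension $32$. Over $\bar k$, each plane in $X$ provides one. We shall use the planes to build a geometrically connected family of such modules defined over $k$, and then a smooth one.

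\subsection{Set-up}
Let $\sP\simeq\bP^{134}$ be the projective space of triples $Q$. Let $\sU\subset\sP$ be the open set where the $Q_j$ are independent and $\delta$ is nonzero and squarefree. It contains all triples defining a smooth $X$, by Lemma~\ref{lemm:rank}.

The universal form on $S\times\sU$ has an even Clifford algebra $\cA$, locally free of rank $256$ and compatible with base change \cite[\S1]{ABB14}. Locally, $\cA$ is the even part of a Clifford algebra $C=C_0\oplus C_1$. It is Azumaya where $\delta\ne0$.

Fix a geometric point of $\sU$, and write $\cA$ also for the restriction to $S$, with generic fiber $A$. We need two local facts.

First, there is locally a vector $v$ with $q_\lambda(v)$ invertible. So $C_1=vC_0$, and $C_0$-modules are equivalent to $\bZ/2$-graded $C$-modules. Taking the top coefficient of a product gives a perfect pairing $C_1\times C_0\ra\cO_S$. It follows that
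$$\omega_\cA=\cHom(\cA,\omega_S)$$
is locally free as a right $\cA$-module.

Second, the reduced trace identifies $\omega_\cA$ with $\cA^\sharp\otimes\omega_S$, for a two-sided fractional ideal $\cA^\sharp\subset A$. At a point of codimension one, with uniformizer $\pi$, we have
\begin{equation}\label{eqn:different}
\cA^\sharp\cA^\sharp\subset\pi^{-1}\cA.
\end{equation}
Indeed, $\cA^\sharp=\cA$ where $\delta\ne0$. Since $\delta$ is squarefree, at the other points the form becomes $4\bH\perp\left<\pi'\right>$ over the strict henselization $R$, with $\pi'$ a uniformizer. There $\cA$ and $\cA^\sharp$ consist of the $8\times8$ matrices with entries in
$$\begin{pmatrix}R&R\\ \pi R&R\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}R&\pi^{-1}R\\ R&R\end{pmatrix},$$
respectively, and \eqref{eqn:different} follows.

Call a coherent left $\cA$-module {\em admissible} if it is torsion-free of rank $32$ over $\cO_S$ and locally has finite projective dimension over $\cA$. The last condition is automatic when $X$ is smooth. This is related to the semiorthogonal decompositions of \cite{Kuz08,ABB14}; we give a direct proof.

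\begin{lemm}\label{lemm:gldim}
If $X$ is smooth then every coherent $\cA$-module locally has finite projective dimension.
\end{lemm}

\begin{proof}
Let $(R,\mathfrak m)$ be the local ring of a closed point of $S$. Passing to a second syzygy, it suffices to show that a finite graded $C$-module $M$ that is free over $R$ is projective. For this it is enough that $\bar M=M/\mathfrak mM$ be projective over $\bar C=C/\mathfrak mC$.

Let $V_0$ be the vertex of the form at the closed point, so $\dim V_0\le2$. Then $\bar C$ is the graded tensor product of $\bigwedge V_0$ and the Clifford algebra $C'$ of a complement. Graded $C'$-modules are semisimple. Choose a graded $C'$-submodule $M'\subset\bar M$ complementary to $V_0\bar M$. The map $\bar C\otimes_{C'}M'\ra\bar M$ is onto, and its source is projective. By counting dimensions, it is an isomorphism provided $\bar M$ is free over $\bigwedge V_0$.

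Let $v\in V_0$ be nonzero. By \eqref{eqn:smooth}, the linear function $q_\lambda(v)$ is a regular parameter of $R$. Thus $R[v]\subset C$ is a regular local ring, over which $M$ has depth two and is therefore free. In particular,
$$\ker(v:\bar M\ra\bar M)=v\bar M.$$
This settles the case $\dim V_0\le1$.

If $\dim V_0=2$, the algebra $\bigwedge V_0$ is self-injective. After removing free summands, we may thus assume that $\bigwedge^2V_0$ kills $\bar M$. Then $V_0\bar M\subset\ker v=v\bar M$, so every nonzero $v\in V_0$ induces an isomorphism $\bar M/V_0\bar M\ra V_0\bar M$. A pencil of square matrices of positive size has a singular member, whence $\bar M=0$.
\end{proof}

\subsection{Removing obstructions}
We adapt the standard device of killing obstructions by elementary modifications; compare \cite{dJ04,Lie08}. Let $\cF$ be admissible, and let $p\in S$ be a closed point where $\delta\ne0$ and $\cF$ is locally free. The fiber $\cF(p)$ is the tensor product of the simple $\cA(p)$-module with a two-dimensional vector space. A line in that space determines a submodule of $\cF(p)$. We call its preimage $\cF'\subset\cF$ a {\em modification}. It is again admissible.

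\begin{lemm}\label{lemm:modify}
Every modification satisfies
$$\dim\Ext^2_\cA(\cF',\cF')\le\dim\Ext^2_\cA(\cF,\cF).$$
If the right side is nonzero, the inequality is strict for some modification.
\end{lemm}

\begin{proof}
As $\cF$ has finite projective dimension, there is a natural isomorphism
$$R\cHom_{\cO_S}(R\cHom_\cA(\cF,-),\omega_S)\simeq R\cHom_\cA(-,\omega_\cA\otimes_\cA\cF);$$
locally this reduces to the case $\cF=\cA$, where it is adjunction. Since $\omega_\cA$ is flat over $\cA$, the sheaf $\omega_\cA\otimes_\cA\cF$ is torsion-free. By Serre duality, the dual of $\Ext^2_\cA(\cF,\cF)$ is therefore
$$T(\cF)=\{\xi\in\End_A(\cF_\eta)\otimes\omega_{S,\eta}:\ \xi\cF\subset\cA^\sharp\cF\otimes\omega_S\},$$
where $\eta$ is the generic point of $S$.

No nonzero $\xi\in T(\cF)$ is scalar. Indeed, a nonzero rational two-form on $\bP^2$ has a pole along some curve. At the generic point of that curve we would have $\pi^{-1}\cF\subset\cA^\sharp\cF$. By \eqref{eqn:different}, this gives
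$$\pi^{-2}\cF\subset\cA^\sharp\cA^\sharp\cF\subset\pi^{-1}\cF,$$
which is absurd.

Near $p$, we have $\cA^\sharp=\cA$, and $\cF$ is the reflexive hull of $\cF'$. So $T(\cF')$ consists of the $\xi\in T(\cF)$ whose value at $p$, a $2\times 2$ matrix, preserves the chosen line. A given $\xi\ne0$ has nonscalar value at a general $p$, and this value does not preserve a general line.
\end{proof}

\begin{lemm}\label{lemm:smoothing}
Let $Z$ be a connected $\sU$-scheme of finite type, carrying a flat family of $\cA$-modules with admissible geometric fibers. Then there are $\sU$-morphisms of schemes of finite type
$$Z\longleftarrow Z'\longrightarrow H$$
such that
\begin{itemize}
\item $Z'\ra Z$ is smooth and surjective, with geometrically irreducible fibers;
\item $H$ is smooth over $\sU$, and carries a flat family of $\cA$-modules of rank $32$.
\end{itemize}
\end{lemm}

\begin{proof}
Modifications of members of the family are parametrized by a smooth conic bundle $Z_1$ over a fiberwise dense open subset of $S\times Z$. They form a flat family over $Z_1$. Iterating, we get $Z_m\ra Z$, smooth and surjective with geometrically irreducible fibers. The dimension of
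$$T(\cF)\subset\Hom_{\cO_S}(\cF,\omega_\cA\otimes_\cA\cF)$$
is bounded on $Z$; take $m$ larger than this bound. By Lemma~\ref{lemm:modify}, every geometric fiber of $Z_m\ra Z$ contains a module $\cF$ with $\Ext^2_\cA(\cF,\cF)=0$.

Choose $a$ such that, for all members $\cF$ of the family over $Z_m$, the sheaf $\cF(a)$ is globally generated and has no higher cohomology. The bundle of bases of $H^0(\cF(a))$ maps to the relative Quot scheme of $\cA$-module quotients of $\cA(-a)^{r}$, where $r=h^0(\cF(a))$, with the appropriate Hilbert polynomial. Let $H$ be the open subset where this Quot scheme is smooth over $\sU$, and let $Z'$ be its preimage.

As for ordinary Quot schemes \cite[\S2.2]{HL10}, the obstructions to lifting a quotient $\cF$, with kernel $\mathcal G$, lie in
$$\Ext^1_\cA(\mathcal G,\cF)\simeq\Ext^2_\cA(\cF,\cF).$$
Hence $Z'$ meets every geometric fiber over $Z$.
\end{proof}

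\subsection{Modules attached to planes}
Let
$$I=\{(W,Q)\in\Gr(3,V)\times\sP:\ Q|_W=0\}.$$
This is a projective bundle over $\Gr(3,V)$, of total dimension $134$. It surjects onto $\sP$, because the top Chern class counting planes is $1024\ne0$ \cite[\S4]{HT19}; this Schubert computation is independent of the characteristic. Let $I^\circ\subset I$ be the open set where $\delta$ is nonzero and squarefree, and $q_\lambda(w,\cdot)\ne0$ for all nonzero $\lambda$ and $w\in W$. It maps to $\sU$.

\begin{lemm}\label{lemm:planes}
The complement of $I^\circ$ in $I$ has codimension at least two. There is a flat family of admissible modules over $I^\circ$.
\end{lemm}

\begin{proof}
Fix $W$. For each $(w,\lambda)$ in the fourfold $\bP(W)\times S$, the equation $q_\lambda(w,\cdot)=0$ imposes six linear conditions on $Q$. So the second requirement fails in codimension at least two.

If $\delta$ is zero or has a square factor, then the discriminant of its restriction to each coordinate line vanishes. These three discriminants are polynomials in $(Q_0,Q_1)$, $(Q_0,Q_2)$, and $(Q_1,Q_2)$, respectively. They are not identically zero on forms vanishing on $W$: over $\bar k$, a smooth $X$ contains a plane, and its degeneracy curve is reduced. A common factor could involve none of the $Q_j$. So the first requirement also fails in codimension at least two.

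Locally on $S\times I^\circ$, choose a basis $w_1,w_2,w_3$ of $W$. The left ideals
$$C_1w_1w_2w_3\subset C_0$$
are free of rank $32$ as $\cO$-modules and glue to a left ideal of $\cA$. By the definition of $I^\circ$, the $w_j$ locally extend to mutually orthogonal hyperbolic pairs $(w_j,w_j')$. The ideal is generated by the idempotent $w_1'w_1w_2'w_2w_3'w_3$. It is thus locally a direct summand of $\cA$, and its fibers are admissible.
\end{proof}

The next lemma expresses that, after modification, the modules attached to the $1024$ planes lie in a single irreducible family.

\begin{lemm}\label{lemm:purity}
There is a finitely generated extension $M$ of $k(\sP)$, in which $k(\sP)$ is algebraically closed, such that the generic fiber of $\cA$ over $M(S)$ has a module of dimension $32$.
\end{lemm}

\begin{proof}
Apply Lemma~\ref{lemm:smoothing} to $Z=I^\circ$. Then $Z'$ is smooth and geometrically irreducible over $k$. Replace $H$ by the component containing the image of $Z'$, and put $M=k(H)$. Let $\sP'\ra\sP$ be the normalization of $\sP$ in the algebraic closure of $k(\sP)$ in $M$. We must show that $\sP'=\sP$.

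Since $H$ is normal, $H\ra\sP$ factors through $\sP'$. The finite map $\sP'\ra\sP$ is \'etale along the image of $H$. Indeed, $H\ra\sP$ has \'etale-local sections through its geometric points. Such a section gives a retraction of the corresponding extension of strictly henselian local rings of $\sP$ and $\sP'$. This is a finite extension of domains, as $\sP'$ is normal, so it is trivial.

The field $k(I)$ is algebraically closed in $k(Z')$, so $k(\sP')\subset k(I)$. As $I$ is normal, $Z'\ra\sP'$ factors through a morphism $I\ra\sP'$, which is proper and surjective. The image of $I^\circ$ equals that of $Z'$, and so lies in the \'etale locus of $\sP'\ra\sP$. By Lemma~\ref{lemm:planes}, the complement of that locus has dimension at most $132$. Purity of the branch locus shows that $\sP'\ra\sP$ is \'etale. Finally, $\sP'$ is geometrically connected, being the image of $I$, and $\sP_{\bar k}$ is simply connected.
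\end{proof}

\subsection{Proof of Proposition~\ref{prop:index}}
The module of Lemma~\ref{lemm:purity} is isomorphic to a left ideal of the central simple algebra. Intersecting with $\cA$ gives a sheaf of left ideals of rank $32$ on $S_M$. This is an $M$-point of a relative Quot scheme of $\cA$-module quotients of $\cA$, which is projective over $\sU$. Let $G$ be the closure of its image, with the reduced structure.

The morphism $G\ra\sU$ is projective and dominant, $\sU$ is normal, and $k(\sU)$ is algebraically closed in $k(G)\subset M$. By Zariski's connectedness theorem, all fibers are nonempty and geometrically connected.

Let $Z$ be the fiber over the point $u\in\sU(k)$ defining $X$. The kernel of the universal quotient is a flat family of left ideals of rank $32$ over $Z$. These ideals are torsion-free, hence admissible by Lemma~\ref{lemm:gldim}. Apply Lemma~\ref{lemm:smoothing} once more. We obtain a morphism from a geometrically connected $k$-scheme $Z'$ to the smooth $k$-scheme $H_u$. The component of $H_u$ containing its image is geometrically connected and smooth, hence geometrically irreducible.

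By the Lang--Weil estimates, this component has a point over an extension $k'/k$ of odd degree. So $C_0(q)$ has a module of dimension $32$ over $k'K$, and its index there divides two. The index is a power of two and is unchanged by extensions of odd degree. \qed

\section{The Witt index of the generic form}
\label{sect:witt}

We now prove Theorem~\ref{theo:witt}. By Bertini's theorem, $X$ has a smooth section by a $\bP^8$ over an extension of $k$ of odd degree. By Lemma~\ref{lemm:reduction}, it therefore suffices to treat the case $n=8$.

\begin{lemm}\label{lemm:local}
The form $q$ has Witt index at least three over the completion $K_v$ at every discrete valuation $v$ of $K$.
\end{lemm}

\begin{proof}
By Hensel's lemma, hyperbolic planes lift from the residue field of a complete discrete valuation ring. So it suffices to show that $i(q_\lambda)\ge 3$ over $k(\lambda)$, where $\lambda\in S$ is the center of $v$.

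If $\lambda$ is closed, $q_\lambda$ has rank at least seven over a finite field, and this follows from Chevalley--Warning. Otherwise $k(\lambda)$ is a global field. By Lemma~\ref{lemm:rank}(2), $q_\lambda$ either has rank nine, or is the sum of a nonsingular form of rank eight and a zero form. By the first case and Hensel's lemma, it has Witt index at least three over every completion of $k(\lambda)$. Divide by the vertex and apply the Hasse--Minkowski theorem three times, using Lemma~\ref{lemm:reduction}. For Hasse--Minkowski in characteristic two, see \cite{Pol70}.
\end{proof}

The following is well known; we recall Harder's argument, which works in every characteristic.

\begin{lemm}\label{lemm:harder}
Let $F$ be a field. A nonsingular form over $F(\bP^1)$ that is hyperbolic over the completion at every closed point of $\bP^1_F$ is hyperbolic.
\end{lemm}

\begin{proof}
The anisotropic part is again locally hyperbolic. So it extends to a nonsingular $\cO$-valued form on a vector bundle $\cE\simeq\cE^*$ over $\bP^1_F$. A summand of positive degree would be isotropic. Thus $\cE$ is trivial, and the form comes from an anisotropic form over $F$. The latter stays anisotropic over $F((t))$, so it is zero.
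\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:witt}]
Write $q=\psi\perp\left<a\right>$, with $\psi$ nonsingular of rank eight and $a\ne0$. Let $N$ be the norm form of the discriminant algebra of $\psi$, an \'etale quadratic $K$-algebra, and put
$$q^+=\psi\perp aN.$$
This is a nonsingular form of rank ten with trivial discriminant. If $e$ is a nonzero element of trace zero in the quadratic algebra, then $c=q^+(e)\ne0$, and $q$ is the restriction of $q^+$ to $e^\perp$. The algebra $C_0(q)$ maps isomorphically onto each factor of $C_0(q^+)$, by simplicity and dimension. So by Proposition~\ref{prop:index}, the Clifford invariant of $q^+$ is the class of a quaternion algebra. Let $\nu$ be its norm form.

By Lemma~\ref{lemm:local}, over each $K_v$ we have $q^+=3\bH\perp\tau$, with $3\bH\subset e^\perp$. The form $\tau$ has rank four and trivial discriminant, and it represents $c$. It is therefore $c$ times the norm form of its Clifford invariant, that is, $\tau\simeq c\nu$. Thus $q^+\perp -c\nu$ is hyperbolic over every $K_v$. Lemma~\ref{lemm:harder} gives
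$$q^+\simeq3\bH\perp c\nu\quad\text{over }K.$$
The right side has a vector of value $c$ orthogonal to $3\bH$. By Witt's extension theorem \cite[Th.~8.3]{EKM}, an isometry carries this vector to $e$. Hence $q$ contains $3\bH$.
\end{proof}

This completes the proof of Theorem~\ref{theo:finite}.

\section{Irrationality over function fields}
\label{sect:function}

\begin{theo}\label{theo:function}
Let $k=\bC(B)$ be the function field of a complex curve, and let $n\in\{8,9,10\}$. There is a smooth complete intersection of three quadrics $X\subset\bP^n$ over $k$, containing a line, that is not retract rational over $k$. In particular, $X$ is not stably rational.
\end{theo}

\subsection{The reference net}
Choose $t\in k$ with a simple zero at some point of $B$. Consider the net $Q^\circ$ given by
\begin{align*}
Q_0^\circ&=-x_0x_5+x_3^2+x_4x_6-2x_5^2+tx_9^2,\\
Q_1^\circ&=x_0x_5+x_1x_4+x_2^2-2x_5^2+tx_{10}^2,\\
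Q_2^\circ&=x_0x_7-x_1x_6+x_5^2+x_7^2+tx_8^2,
\end{align*}
where $x_j=0$ for $j>n$. Without the terms in $t$, this is the special net of \cite[\S3.1]{HPT17}. It vanishes on the line $x_2=\dots=x_n=0$, whose orthogonal for the generic form is
$$x_7=(\lambda_0-\lambda_1)x_5,\qquad x_6=\lambda_1x_4.$$
The reduced form $\phi^\circ$ consists of the first $n-3$ entries of
$$\left<g,\ \lambda_0,\ \lambda_1,\ \lambda_0\lambda_1,\ t,\ t\lambda_0,\ t\lambda_1\right>,\qquad
g=(\lambda_0-\lambda_1)^2-2\lambda_0-2\lambda_1+1.$$
The homogenization of $g$ restricts to a square on each side of the coordinate triangle. The conic $g=0$ meets the triangle at $[0,1,1]$, $[1,0,1]$, and $[1,1,0]$. The next argument follows \cite{HPT18,Sch19b}.

\begin{lemm}\label{lemm:class}
Let $\kappa$ be algebraically closed of characteristic zero, $k'$ the function field of a curve over $\kappa$, and $t\in k'$ a function with a simple zero. Let $\widetilde Y\ra S_{k'}$ be a smooth projective model over $k'$ of the field $M=k'(S)(\phi^\circ)$. Then
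$$\alpha=(\lambda_0,\lambda_1,t)\in H^3(M,\bZ/2)$$
is nonzero and unramified on $\widetilde Y$. It restricts to zero at every point of $\widetilde Y$ not lying over the generic point of $S_{k'}$.
\end{lemm}

\begin{proof}
At the simple zero of $t$, the quadric $\phi^\circ=0$ degenerates to a cone over the quadric surface defined by $\left<g,\lambda_0,\lambda_1,\lambda_0\lambda_1\right>$ over $\kappa(S)$. The residue of $\alpha$ along this cone is $(\lambda_0,\lambda_1)$. The discriminant $g$ is not a square, so the Brauer group of $\kappa(S)$ injects into that of the function field of the surface \cite{Ara75}. Hence $\alpha\neq0$.

Let $v$ be a discrete valuation of $M$ over $k'$ whose center $P\in S_{k'}$ is not the generic point. We claim that $\alpha$ vanishes over the completion $M_v$.
\begin{itemize}
\item If $P$ is not on the triangle, the symbol extends over $P$. Its value there is zero, as $k'(P)$ has cohomological dimension at most two. So it vanishes over the completed valuation ring.
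\item If $P$ is on the triangle but not on the conic, then $g$ is a square in $M_v$ by Hensel's lemma. So the isotropic form $\phi^\circ$ is a subform of the Pfister form
$$\left<1,\lambda_0\right>\otimes\left<1,\lambda_1\right>\otimes\left<1,t\right>$$
over $M_v$. The latter is then hyperbolic, and its symbol $\alpha$ vanishes.
\item If $P$ is on both, one of $\lambda_0$, $\lambda_1$, $\lambda_0/\lambda_1$ takes the value $1$ at $P$, and so is a square in $M_v$. As $-1$ is a square, $(\lambda_0,\lambda_1)=0$.
\end{itemize}
Along divisors dominating $S_{k'}$, the entries of $\alpha$ are units. So $\alpha$ is unramified, and extends to every local ring of $\widetilde Y$ \cite{BO74}. To compute its value at a point $y$ as in the statement, apply the claim to the exceptional divisor of the blowup at $y$. The function field of that divisor is purely transcendental over $k'(y)$, so the value is zero.
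\end{proof}

\subsection{Specialization}
\begin{proof}[Proof of Theorem~\ref{theo:function}]
Let $k_0\subset\bC$ be a countable algebraically closed field over which $B$ and $t$ are defined. Choose a net $Q'$ over $k_0$ whose base locus is a smooth complete intersection containing the line $x_2=\dots=x_n=0$. Take $s\in\bC$ transcendental over $k_0$, and let
$$X=\{Q^\circ+sQ'=0\}.$$
Then $X$ is smooth. By Proposition~\ref{prop:line}, it is birational to the closure $Y\subset S\times\bP^{n-2}$ of the quadric obtained by reduction along the line.

Suppose $X$ is retract rational. Then a resolution of $Y$ has a decomposition of the diagonal \cite[\S1]{CTP16}. Pushing it forward gives a rational equivalence
\begin{equation}\label{eqn:diagonal}
[\Delta_Y]\sim[Y\times z]+\Xi
\end{equation}
on $Y\times Y$, where $z$ is a zero-cycle and no component of $\Xi$ dominates the first factor. This relation is defined over $k_1(B)$, for some $k_1\subset\bC$ finitely generated over $k_0(s)$.

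Choose a discrete valuation of $k_1$ over $k_0$ that is positive on $s$, with residue field $\kappa$. It extends to a discrete valuation of $k_1(B)$ with residue field $\kappa(B)$. Let $\cY$ be the closure of $Y$ in $S\times\bP^{n-2}$ over the valuation ring. At $s=0$ the two linear equations remain independent and $\phi^\circ$ is nonsingular. So over a dense open subset of $S_{\kappa(B)}$, the special fiber of $\cY$ is a smooth quadric bundle $Y^\circ$ with generic fiber $\phi^\circ=0$.

Specialize \eqref{eqn:diagonal} as in \cite[\S20.3]{Ful98}, and then replace $\kappa$ by its algebraic closure. Put $k'=\kappa(B)$ and $M=k'(Y^\circ)$. Restricting to the generic point of the first factor, we find that the diagonal point $\xi\in Y^\circ(M)$ is equivalent on $Y^\circ_M$ to a zero-cycle defined over $k'$. Let $\widetilde Y\supset Y^\circ$ be a smooth projective compactification mapping to $S_{k'}$. Its boundary does not dominate $S_{k'}$. The localization sequence gives
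$$[\xi]=z'\in\CH_0(\widetilde Y_M),$$
where no point in the support of $z'$ lies over the generic point of $S_{k'}$.

Evaluation of an unramified class, followed by corestriction, defines a homomorphism $\CH_0(\widetilde Y_M)\ra H^3(M,\bZ/2)$ \cite{Mer08}. For the class $\alpha$ of Lemma~\ref{lemm:class}, it sends $[\xi]$ to $\alpha\ne0$ and $z'$ to zero. This is a contradiction.
\end{proof}

\subsection{The remaining cases}

\begin{rema}
For $n=11$, the hypothesis $i(q)\ge3$ can fail over $\bC(B)$. Consider the net in six variables with generic form
$$\psi=\lambda_0(y_0^2+y_3y_4)+\lambda_1(y_1^2+y_3y_5)+y_2^2+y_4y_5,$$
which is isometric to $\bH\perp\left<1,\lambda_0,\lambda_1,\lambda_0\lambda_1\right>$. Let $q'$ be the generic form of a complex net in twelve variables defining a smooth complete intersection. The net with generic form
$$q=\psi(y)+t\psi(y')+t^2q'(y,y')$$
defines a smooth $X\subset\bP^{11}$, as one sees at $t=\infty$. Over $\bC(S)((t))$, the form $q$ is isometric to $\psi\perp t\psi$, which has Witt index two. In particular, $X$ contains no plane over $\bC(B)$. Thus $12$ is the optimal bound for the existence of planes over these fields.
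\end{rema}

\begin{ques}
Is there an irrational smooth intersection of three quadrics in $\bP^{11}$ over $\bC(t)$? Is there one in $\bP^7$ over a finite field?
\end{ques}

\end{document}
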